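\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\sP}{\mathsf{P}}\newcommand{\sT}{\mathsf{T}}\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}\newcommand{\sR}{\mathsf{R}}\newcommand{\sH}{\mathsf{H}}
\newcommand{\up}{\uparrow}\newcommand{\dn}{\downarrow}

\title{Undecidability of Finite Markov Order\\ in Hidden Markov Models with Quantum Outputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of recognizing quantum Markov chains, and Gibbs states of finite-range
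Hamiltonians, among finitely correlated states. The classical problem is decidable: a hidden
Markov process with $n$ states has Markov order either infinite or at most $\binom n2$.
We show that both quantum problems are undecidable, even when the bond dimension and the local
dimension are fixed. In particular, no function of these dimensions bounds a finite quantum
Markov order. Our states are faithful, separable and uncorrelated beyond nearest neighbors.
They are emitted by one fixed classical Markov chain, and the input enters through a single phase.
\end{abstract}

\section{Introduction}\label{s1}
The question of when a function of a Markov chain is again Markovian goes back to Burke and
Rosenblatt \cite{BuR}. Boyle and Petersen \cite{BP} gave an explicit bound on the order of a
hidden Markov process that is Markovian of some order. Recently, B\'eal, Jug\'e, Gilburg, Mairesse
and Perrin \cite[Theorem 5.1]{BJ} obtained the bound $\binom n2$, where $n$ is the dimension of
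a minimal linear representation. Thus a window of known length decides whether the process has
finite memory.

The quantum counterparts of hidden Markov processes are the finitely correlated states
\cite{FNW}, which are translation-invariant matrix product density operators. For faithful
states, finite Markov order means that the marginals are Gibbs states of local Hamiltonians whose
terms commute after grouping sites \cite{BrP}. This structure appears in the study of
renormalization fixed points \cite{CPSV}. Chen, Kato and Brand\~ao \cite{CKB} asked when a matrix
product density operator has a local parent Hamiltonian, and gave sufficient conditions for an
approximate one. The exact form of their question is the quantum version of the above classical
problem. To our knowledge, neither an algorithm nor a bound on the order has been available for it.

In this paper, we prove that there is no such algorithm and no such bound. Earlier undecidability
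results for matrix product operators concern positivity \cite{KGE,DC}. They do not apply here,
because our states are given as mixtures of product states.

Our construction uses a head that moves on a tape. Finite Markov order requires the head to be
confined on \emph{every} tape, including tapes that no legal computation produces. We control
arbitrary tapes by recursive calls, an idea of Hooper \cite{Ho} that Kari and Ollinger \cite{KO}
adapted to reversible machines. Our rules extend the recursion of the small machine of Cassaigne,
Ollinger and Torres-Avil\'es \cite{COT}. They force every long run through one interferometer for
each tuple of small integers. Complete destructive interference stops the head, as in the
Aharonov--Bohm cages of \cite{VMD}, and we arrange that it occurs exactly at the solutions of a
Diophantine system. Storing the input in a phase to keep the dimension fixed is a device known
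from the spectral gap problem \cite{CPW,BCLP}.

Section \ref{s2} states the results. Section \ref{s3} collects facts on quantum Markov chains
and builds a hidden Markov model from a two-site operator. Section \ref{s4} introduces the
rewriting system, and Section \ref{s5} turns it into a two-site operator. Section \ref{s6}
determines when the resulting model has finite order. Appendix \ref{sA} proves a combinatorial lemma.

\section{Summary of results}\label{s2}
\subsection{Model}
Let $W$ be an irreducible transition matrix on a finite set $\cX$, and let $(X_i)_{i\in\mathbb Z}$
be the stationary chain. Let $V$ assign a density matrix $V(x)$ on $\cH=\mathbb C^d$ to each
$x\in\cX$. The pair $(W,V)$ defines a translation-invariant state $\omega$ whose marginal on a
finite interval $\Lambda$ is
\begin{equation}\label{model}
\rho_\Lambda:=\mathbb E\Big[\bigotimes_{i\in\Lambda}V(X_i)\Big].
\end{equation}
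It is finitely correlated with bond dimension at most $|\cX|$. When the matrices $V(x)$ commute,
it is an ordinary hidden Markov process.

For consecutive finite intervals $A,B,C$, we put
$I(A:C|B):=S(\rho_{AB})+S(\rho_{BC})-S(\rho_B)-S(\rho_{ABC})$, where $S$ is the von Neumann entropy.
The \emph{Markov order} is the least $k$ such that $I(A:C|B)=0$ whenever $|B|=k$, and it is
infinite if there is no such $k$. By strong subadditivity, the equality then holds for all longer $B$.

We call $\omega$ a \emph{Gibbs state of range $k$} if there are uniformly bounded Hermitian
operators $\Phi_i$ on the intervals $[i,i+k]$ such that every nonzero local operator $a$ satisfies
\begin{equation}\label{eeb}
\omega(a^\dagger[H,a])\ge\omega(a^\dagger a)\log\frac{\omega(a^\dagger a)}{\omega(aa^\dagger)},
\qquad H=\sum_i\Phi_i .
\end{equation}
Only finitely many terms contribute to the commutator. This energy-entropy inequality is
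equivalent to the KMS condition \cite[Theorem 5.3.15]{BR}. The terms $\Phi_i$ need not commute.

\subsection{Recognition of Markov and Gibbs states}
Let $\mathbb N=\{0,1,\ldots\}$, and let $\mathbb H\subset\mathbb N$ be the halting set.

\begin{theorem}\label{T1}
There exist a rational ergodic transition matrix $W$, an integer $d$, and an algorithm with the
following property. Given $m\in\mathbb N$, the algorithm outputs positive definite $d\times d$
density matrices $V_m(x)$ with entries in $\mathbb Q(\sqrt{-1})$, for which the following
conditions are equivalent.
\begin{description}
\item[(1)] $m\in\mathbb H$.
\item[(2)] The state of $(W,V_m)$ has finite Markov order.
\item[(3)] The state of $(W,V_m)$ is a Gibbs state of finite range.
\end{description}
\end{theorem}

In contrast, any prescribed order can be tested on a finite window.

\begin{theorem}\label{T2}
The Markov order of a pair $(W,V)$ is at most $k$ if and only if $I(A:C|B)=0$ for $|B|=k$ and
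$|A|=|C|=|\cX|$. This condition is decidable when the entries are algebraic.
\end{theorem}

\begin{corollary}\label{Cor}
Finiteness of the Markov order is many-one equivalent to the halting problem, already for fixed
$W$ and $d$. The finite orders of the pairs $(W,V_m)$, $m\in\mathbb H$, are not bounded by any
computable function of $m$. In particular, no function of $|\cX|$ and $d$ bounds them.
\end{corollary}

\begin{proof}
Theorem \ref{T2} shows that the pairs of finite order are recursively enumerable, and Theorem
\ref{T1} reduces $\mathbb H$ to them. A computable bound together with Theorem \ref{T2} would
decide $\mathbb H$.
\end{proof}

\section{Quantum Markov chains}\label{s3}
\subsection{Preparation}
We use the following known characterizations.

\begin{proposition}[\cite{HJPW,Ru}]\label{P1}
For a state $\rho_{ABC}$ in finite dimension, the following conditions are equivalent.
\begin{description}
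\item[(1)] $I(A:C|B)=0$.
\item[(2)] Some quantum channel $\mathcal R$ from $B$ to $BC$ satisfies
$(\mathrm{id}_A\otimes\mathcal R)(\rho_{AB})=\rho_{ABC}$.
\item[(3)] There is an orthogonal decomposition
$\cH_B=\bigoplus_\nu\mathcal B_\nu'\otimes\mathcal B_\nu''$ such that
$\rho_{ABC}=\bigoplus_\nu\sigma_\nu'\otimes\sigma_\nu''$ with positive semidefinite
$\sigma_\nu'$ on $\cH_A\otimes\mathcal B_\nu'$ and $\sigma_\nu''$ on $\mathcal B_\nu''\otimes\cH_C$.
\end{description}
If $\rho_{ABC}$ is positive definite, they are also equivalent to
$\log\rho_{ABC}=\log\rho_{AB}+\log\rho_{BC}-\log\rho_B$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 5.3.15]{BR}}, finite-dimensional case]\label{P2}
A faithful state on a full matrix algebra satisfies the inequality in \eqref{eeb} for a Hermitian
matrix $H$ and all $a\ne0$ if and only if its density matrix is $e^{-H}/\Tr e^{-H}$.
\end{proposition}

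\begin{lemma}\label{L1}
If all $\rho_\Lambda$ are positive definite and the Markov order is at most $k$, then $\omega$ is
a Gibbs state of range $k$.
\end{lemma}

\begin{proof}
Put $\Phi_i:=\log\rho_{[i,i+k-1]}-\log\rho_{[i,i+k]}$. Repeated use of Proposition \ref{P1} gives
\[
-\log\rho_{[-N,N]}=-\log\rho_{[-N,-N+k-1]}+\sum_{i=-N}^{N-k}\Phi_i .
\]
For a local operator $a$ and large $N$, the first term on the right commutes with $a$. Hence
Proposition \ref{P2} yields \eqref{eeb}.
\end{proof}

\subsection{Test for a prescribed order}
We apply the stabilization of subspaces used in the equivalence problem for hidden Markov
processes \cite{IAK}.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $A=[1-l,0]$, and let $\rho_{B|x}$ and $\rho_{BC|x}$ be the states \eqref{model} conditioned on
$X_1=x$. For an operator $a$ on $A$, we have $\Tr_A(a\rho_{ABC})=\sum_x\mu_a(x)\rho_{BC|x}$, where
\[
\mu_a(x):=\mathbb E\Big[\Tr\Big(a\bigotimes_{i\in A}V(X_i)\Big)\,1_{X_1=x}\Big].
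\]
These vectors form a subspace $\mathcal V_l\subset\mathbb C^{\cX}$, and
$\mathcal V_l\subset\mathcal V_{l+1}$. The space $\mathcal V_{l+1}$ is spanned by the vectors
$\sum_{x'}W(\cdot|x')\Tr(bV(x'))\mu(x')$ with $\mu\in\mathcal V_l$ and a one-site operator $b$.
So the chain is constant after its first equality, and hence for $l\ge|\cX|$.

Condition (2) of Proposition \ref{P1} says that
$\mathcal R(\sum_x\mu(x)\rho_{B|x})=\sum_x\mu(x)\rho_{BC|x}$ for all $\mu\in\mathcal V_l$.
If it holds for $l=|\cX|$, it therefore holds for all $l$. The same argument for the reversed chain
then removes the restriction on $|C|$. Finally, the existence of $\mathcal R$ is a sentence in the
first-order theory of the real field, which is decidable.
\end{proof}

\subsection{Model generated by a two-site operator}
We call the pair of sites $\{i,i+1\}$ the \emph{bond} $i$. For a Hermitian operator $h$ on
$\cH\otimes\cH$, we write $h_i$ for its copy on bond $i$ and put
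\begin{equation}\label{Z}
Z_\Lambda:=\sum_\Gamma\prod_{i\in\Gamma}(-\epsilon h_i),
\end{equation}
where $\Gamma$ runs over all sets of pairwise disjoint bonds in $\Lambda$, including the empty set.

Assume that both partial traces of $h$ vanish. Fix a basis $M_1,\ldots,M_q$ of the traceless
Hermitian matrices with entries in $\mathbb Q(\sqrt{-1})$. Then $h=\sum_sM_s\otimes M_s'$ with
traceless Hermitian $M_s'$. Let $\xi_i$ be independent and uniform on $\{1,\ldots,q\}\times\{\pm1\}$.
We take the ergodic chain $X_i:=(\xi_{i-1},\xi_i)$ and the outputs
\begin{equation}\label{V}
V\big((s,u),(s',u')\big):=\frac1d\big(I+\delta uM_s'-\delta u'M_{s'}\big).
\end{equation}
For small $\delta>0$, these are positive definite density matrices. The chain depends only on $d$,
and two intervals separated by one site are in a product state.

\begin{lemma}\label{L2}
This model satisfies $\rho_\Lambda=d^{-|\Lambda|}Z_\Lambda$ with $\epsilon=\delta^2/q$.
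\end{lemma}

\begin{proof}
Expand \eqref{model} by choosing one of the three terms of \eqref{V} at each site. The sign in
$\xi_i$ can occur only at the sites $i$ and $i+1$. A term has nonzero mean only if each sign occurs
at both of its sites or at neither. The signs that occur thus mark disjoint bonds, and each of these
bonds contributes $-\delta^2q^{-1}\sum_sM_s\otimes M_s'=-\epsilon h$.
\end{proof}

\section{Recursive rewriting system}\label{s4}
\subsection{Rules}
Fix $r\ge2$. We use the \emph{types} $\sP_1,\ldots,\sP_{2r}$, $\sT_1,\ldots,\sT_r$ and
$\sS_1,\ldots,\sS_r$. The types $\sP$ will place markers, the types $\sT$ will traverse the blocks
between them, and the types $\sS$ will produce terms quadratic in the block lengths.
Each type $t$ has a successor $\hat t$, given by
\[
\sP_1\mapsto\sP_2\mapsto\cdots\mapsto\sP_{2r}\mapsto\sT_1,\qquad \sT_c\mapsto\sS_c\mapsto\sP_1 .
\]
The types $\sP_i$ with odd $i$ and the types $\sT_c$ are \emph{right types}. The others are
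\emph{left types}. Thus exactly one of $t$ and $\hat t$ is a right type.

The symbols are the \emph{blank} $0$, the \emph{outbound heads} $t^\up$, the \emph{inbound heads}
$t^\dn$, and the \emph{markers} $[t^\up],[t^\dn]$. A \emph{configuration} is a finite word with
exactly one head. For every right type $t$ and every marker $w$, we have the following rules.
\begin{align*}
\text{call:}\quad& t^\up\,0\to\hat t^\up\,[t^\up], && 0\,t^\dn\to\hat t^\up\,[t^\dn];\\
\text{return:}\quad& \hat t^\dn\,[t^\up]\to0\,t^\up, && \hat t^\dn\,[t^\dn]\to t^\dn\,0;\\
\text{turn:}\quad& t^\up\,w\to t^\dn\,w && (t\ne\sT_1,\ldots,\sT_{r-1});\\
\text{pass:}\quad& \sT_c^\up\,w\to w\,\sT_{c+1}^\up, && w\,\sT_{c+1}^\dn\to\sT_c^\dn\,w\quad(c<r).
\end{align*}
For every left type $t$, we have the mirror images of the call, return and turn rules.
A \emph{run} is a finite sequence of consecutive applications of rules. An outbound head faces the
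direction of its type, and an inbound head faces the opposite direction.

\begin{lemma}\label{L3}
Every configuration has at most one successor and at most one predecessor. Exchanging $\up$ and
$\dn$ in all symbols reverses every run.
\end{lemma}

\begin{proof}
Each left side consists of the head and the symbol that it faces. A head facing a blank calls.
An outbound head facing a marker turns or passes, according to its type. An inbound head facing a
marker passes if its type is among $\sT_2,\ldots,\sT_r$, and otherwise can only return.

Each right side consists of the head and the symbol behind it. A blank behind the head identifies
a return. With a marker behind it, an outbound head comes from a pass if its type is among
$\sT_2,\ldots,\sT_r$, and otherwise from the call recorded in the marker. With a marker behind it,
an inbound head comes from a pass if its type is among $\sT_1,\ldots,\sT_{r-1}$, and otherwise from
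a turn. The last assertion is read off from the rules.
\end{proof}

\subsection{Complete calls}
In a run, we match calls with returns like parentheses. A \emph{complete call} is the part of a
run from a call to its matching return. Its \emph{type} is that of the head just after the call,
and its \emph{size} is the number of consecutive blanks then in front of the head.

\begin{lemma}\label{L4}
The net effect of a complete call is to move the calling head across the blank that it faces.
Moreover, the following statements hold.
\begin{description}
\item[(1)] In a complete call of type $t\ne\sT_1$ and size $J$, the called head crosses $J$ blanks,
turns at a marker, and crosses them again. The direct subcalls have type $\hat t$ and sizes
$0,\ldots,J-1$, each twice.
\item[(2)] In a complete call of type $\sT_1$, the called head faces a word
$0^{j_1}w_1\cdots0^{j_r}w_r$ with markers $w_c$. It travels to $w_r$, turns, and comes back.
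For each $c$, the direct subcalls of type $\sS_c$ have sizes $0,\ldots,j_c-1$, each twice.
\end{description}
\end{lemma}

\begin{proof}
We use induction on the length. Each direct subcall moves the called head across one blank, so the
turn and pass rules force the stated route. The first marker at which this head can return is the
one written by the call, and the return then restores the calling head beyond the blank. A subcall
is directed toward the place where its caller started. Hence the subcall at the $l$-th blank of a
block, counted from that side, has size $l-1$.
\end{proof}

In case (2), we call $\vec j=(j_1,\ldots,j_r)$ the \emph{profile} of the call, and we put
$|\vec j|:=\sum_cj_c$.

\begin{lemma}\label{L5}
For any markers $w,w'$, there is a run
\[
w\,\sP_1^\up\,0^Jw'\ \longrightarrow\ w\,0^J\sP_1^\up\,w'\ \longrightarrow\ w\,\sP_1^\dn\,0^Jw'
\]
in which all calls and returns are matched. Every profile in it satisfies $|\vec j|<J$, and every
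$\vec j\in\mathbb N^r$ with $|\vec j|+2r\le J$ occurs as a profile.
\end{lemma}

\begin{proof}
We use induction on $J=:J_1$. Consider directly nested calls of types $\sP_2,\ldots,\sP_{2r},\sT_1$
with sizes $J_2>\cdots>J_{2r+1}$, where $J_2<J_1$. To the right of the last head stand the markers
written by $\sP_{2r-1},\sP_{2r-3},\ldots,\sP_1$, in this order. The numbers of blanks preceding
them are
\begin{equation}\label{prof}
j_1=J_{2r+1},\qquad j_c=J_{2r+3-2c}-J_{2r+4-2c}-1\quad(2\le c\le r).
\end{equation}
In particular, $|\vec j|<J$. The calls of type $\sP_1$ made inside these blocks have size less than
$J$, so they are completed by the induction hypothesis. Then the calls of types
$\sS_c,\sT_1,\sP_{2r},\ldots,\sP_2$ are completed in turn, which gives the run.
By Lemma \ref{L4}, every decreasing sequence $J>J_2>\cdots>J_{2r+1}\ge0$ occurs.
Given $\vec j$, we solve \eqref{prof} with $J_{2i}=J_{2i+1}+1$ for all $i$. This gives
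$J_2=|\vec j|+2r-1$, which proves the last assertion.
\end{proof}

The next lemma is the reason for the recursion. It makes no assumption on the initial
configuration. We prove it in Appendix \ref{sA}.

\begin{lemma}\label{L6}
For every $\vec j\in\mathbb N^r$ there is an integer $\kappa(\vec j)$ such that every run of at
least $\kappa(\vec j)$ steps contains a complete call with profile $\vec j$.
\end{lemma}

\section{Interference}\label{s5}
\subsection{Two-site operator}
Fix complex numbers $\alpha_1,\ldots,\alpha_r,\beta_1,\ldots,\beta_r$ and $z$ of modulus one.
Heads carry the \emph{flag} $\sH$. Each blank and each marker comes in two copies, with flags $\sL$
and $\sR$. We attach a qubit $\mathbb C^2$ to the heads of types $\sT_c,\sS_c$ and to the markers
of types $\sS_c$, and we attach $\mathbb C$ to every other symbol. Let $\cH_0$ be the orthogonal
sum of these spaces over all flagged symbols.

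On both sides of each rule, we flag the non-head symbol by $\sL$ if it is to the left of the head,
and by $\sR$ otherwise. The rule then defines an operator on $\cH_0\otimes\cH_0$, which maps the
space of its left side to that of its right side and vanishes on the orthogonal complement.
A qubit of the marker $w$ in a turn or a pass is left unchanged. The remaining qubit, if there is
one, is treated as follows, where $|+\rangle:=|0\rangle+|1\rangle$.
\begin{description}
\item[Q1] A call made by $\sP_{2r}$ creates it as $|+\rangle$. A return to $\sP_{2r}$ removes it by
$\langle+|$.
\item[Q2] Every other rule hands it from the left side to the right side through
$\operatorname{diag}(1,\lambda)$. Here $\lambda=\alpha_c$ for a call made by $\sT_c$,
$\lambda=\beta_c$ for a call made by $\sS_c$, $\lambda=z$ for the turn of $\sT_r$, and $\lambda=1$
otherwise.
\end{description}
Thus each complete call of type $\sT_1$ owns one qubit, which waits in a marker of type $\sS_c$
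during the deeper calls. By Lemma \ref{L4}, its head makes $2j_c$ calls in the $c$-th block, and
the resulting heads $\sS_c$ make $4\sum_{l<j_c}l$ calls. The total phase acquired by this qubit is
therefore $z\Theta(\vec j)$, where
\begin{equation}\label{theta}
\Theta(\vec j):=\prod_{c=1}^r\alpha_c^{2j_c}\beta_c^{2j_c(j_c-1)} .
\end{equation}

Let $g$ be the sum of the operators of all rules. We add a further factor $\mathbb C^2$ to each
site and define
\[
\cH:=\cH_0\otimes\mathbb C^2,\qquad
h:=(g+g^\dagger)\otimes\operatorname{diag}(1,-1)^{\otimes2}.
\]
The new factor is a conserved \emph{sign} at each site. It makes both partial traces of $h$ vanish,
so Lemma \ref{L2} applies. We fix one rational $\delta$ that works for all $z$ and satisfies
$\epsilon\le1/3$. The resulting state is denoted by $\omega_z$.

We call bond $i$ a \emph{cut} in two cases: site $i$ has flag $\sL$ and site $i+1$ has flag $\sR$;
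or site $i$ does not have flag $\sL$ and site $i+1$ does not have flag $\sR$. The other bonds have
the flags $\sL\sL$, $\sL\sH$, $\sH\sR$ or $\sR\sR$. Since $h$ is supported on the flag pairs
$\sL\sH$ and $\sH\sR$, we have the following properties.
\begin{description}
\item[C1] The operator $h_i$ vanishes when site $i$ has flag $\sR$, when site $i+1$ has flag $\sL$,
or when bond $i$ is a cut.
\item[C2] The operator $h_i$ preserves whether site $i$ has flag $\sR$ and whether site $i+1$ has
flag $\sL$. It preserves the positions of the cuts of each of the two kinds.
\end{description}

Let $\cK_n\subset\cH^{\otimes n}$ be the subspace with flags of the form $\sL^a\sH\sR^b$, and let
$H_n$ be the restriction of $\sum_{i=1}^{n-1}h_i$ to $\cK_n$. Two disjoint bonds cannot both contain
the head. Hence
\begin{equation}\label{lin}
Z_{[1,n]}|_{\cK_n}=I-\epsilon H_n .
\end{equation}
For fixed signs, $\cK_n$ is the orthogonal sum of spaces $\cF_\gamma$ indexed by the configurations
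$\gamma$ of length $n$, where $\cF_\gamma$ is the tensor product of the qubits of $\gamma$.
We have $H_n=G+G^\dagger$, where $G$ maps $\cF_\gamma$ to the space of the successor of $\gamma$.
Lemma \ref{L3} gives $\|G\|\le\sqrt2$, so $\epsilon\|H_n\|<1$.

\subsection{Confinement}
\begin{lemma}\label{L7}
Assume $z\Theta(\vec j)=-1$ and $n\ge\kappa(\vec j)+2$. Then $\cK_n$ has an $H_n$-invariant subspace
that contains all vectors with the head at site $1$ and is orthogonal to all vectors with the head
at site $n$.
\end{lemma}

\begin{proof}
Fix the signs and a configuration $\gamma_0$ with the head at site $1$. It suffices to find an
invariant subspace that contains $\cF_{\gamma_0}$ and has the required orthogonality, because we
can add these subspaces.

By Lemma \ref{L3}, the component of $\gamma_0$ is a path or a cycle. If the head never reaches site
$n$ in it, we take the whole component. Otherwise, let
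$\gamma_{-a},\ldots,\gamma_0,\ldots,\gamma_b$ be the maximal run through $\gamma_0$ in which the
head avoids site $n$. These configurations are distinct. We start from $\bigoplus_i\cF_{\gamma_i}$
and shrink it at each end where the run continues.

Suppose that $\gamma_b$ has a successor. The head moves by at most one site per step, so
$b\ge n-2$. By Lemma \ref{L6}, there is a complete call $\gamma_p\to\cdots\to\gamma_{p'+1}$ with
profile $\vec j$ and $0\le p<p'<b$. For $p<i\le p'$, let $\lambda_i$ be the phase acquired by its
qubit up to $\gamma_i$. We replace $\cF_{\gamma_i}$ by the subspace in which this qubit is
$|0\rangle+\lambda_i|1\rangle$, and we discard the spaces with $i>p'$.

The call maps $\cF_{\gamma_p}$ into the first of these subspaces. Each intermediate step is the
tensor product of a diagonal unitary on this qubit and an operator on the other qubits. So both
$G$ and $G^\dagger$ respect the subspaces. The return annihilates the last one, because
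$1+\lambda_{p'}=1+z\Theta(\vec j)=0$.

If $\gamma_{-a}$ has a predecessor, we choose such a call between $\gamma_{-a}$ and $\gamma_0$.
Now we keep the line of its qubit that arrives as $|+\rangle$ just before the return, and we
discard all spaces before the call. Just after the call this line is spanned by
$|0\rangle-|1\rangle$, so $G^\dagger$ annihilates it there. The resulting subspace is invariant
under $G$ and $G^\dagger$.
\end{proof}

\subsection{Transmission}
\begin{lemma}\label{L8}
Let $J\ge1$ and $n=J+3$. Assume $z\Theta(\vec j)\ne-1$ whenever $|\vec j|<J$. Then
$\log(I-\epsilon H_n)$ has a nonzero entry between two product basis vectors of $\cK_n$ that differ
at both of the sites $2$ and $J+2$.
\end{lemma}

\begin{proof}
We set all signs to $+1$ and take the run of Lemma \ref{L5} with $w=w'=[\sP_1^\up]$. Since $w$ is
not of a type $\sS_c$, the run cannot be extended in either direction. So it is a whole component,
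and it is a path. The configurations $\gamma=w\sP_1^\up0^Jw$ and $\gamma'=w0^J\sP_1^\up w$ have no
qubits and differ at the two stated sites.

For each complete call of type $\sT_1$, we choose an orthonormal basis $e_0,e_1$ of its qubit with
$e_0=|+\rangle/\sqrt2$ at creation, and we transport it by the unitaries in {\bf Q2}. Just before
the return, $\langle+|e_0\rangle=(1+z\Theta(\vec j))/\sqrt2\ne0$. We choose the phase of $e_1$ so
that $\langle+|e_1\rangle/\langle+|e_0\rangle\ge0$ at that time.

In the product bases, each step of $G$ is a scalar of modulus one times a nonnegative matrix,
whose entry between the vectors $e_0\otimes\cdots\otimes e_0$ is positive. Along a path, we can
remove the scalars by changing the phases of the bases successively. Then $H_n$ is a nonnegative
matrix on this component, and some power of it has a positive $(\gamma',\gamma)$ entry. Hence the
same entry of $-\log(I-\epsilon H_n)=\sum_{l\ge1}\epsilon^lH_n^l/l$ is positive.
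\end{proof}

\section{Markov order of the constructed model}\label{s6}
\subsection{Characterization}
\begin{theorem}\label{T3}
The following conditions are equivalent.
\begin{description}
\item[(1)] Some $\vec j\in\mathbb N^r$ satisfies $z\Theta(\vec j)=-1$.
\item[(2)] The state $\omega_z$ has finite Markov order.
\item[(3)] The state $\omega_z$ is a Gibbs state of finite range.
\end{description}
\end{theorem}

\begin{proof}
Lemma \ref{L1} gives ${\bf(2)}\Rightarrow{\bf(3)}$.

\medskip\noindent${\bf(1)}\Rightarrow{\bf(2)}$:\quad
Let $B=[1,n]$ with $n=\kappa(\vec j)+2$, and let $A$ and $C$ be nonempty adjacent intervals.
We verify condition (3) of Proposition \ref{P1} for $Z_{ABC}$. We split $\cH_B$ according to the
position and the kind of the first cut inside $B$, and we denote the subspace without a cut by
$\mathcal N$. By {\bf C2}, $Z_{ABC}$ is block diagonal for this splitting.

Suppose that the first cut is bond $i$ and has a given kind. This is a condition on the sites
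$[1,i]$ together with a condition on the site $i+1$. So the subspace has the form
$\mathcal B'\otimes\mathcal B''$. By {\bf C1} and {\bf C2}, $Z_{ABC}$ acts there as
$Z_{A\cup[1,i]}\otimes Z_{[i+1,n]\cup C}$, and the two factors preserve
$\cH_A\otimes\mathcal B'$ and $\mathcal B''\otimes\cH_C$. This block has the required form.

The space $\mathcal N$ is the sum of $\cK_n$ and the subspaces with flags $\sL^n$ and $\sR^n$.
On $\mathcal N$, the operator $h_0$ is supported on the flags $\sR^n$ and $\sH\sR^{n-1}$, and $h_n$
is supported on $\sL^n$ and $\sL^{n-1}\sH$. Consequently $h_ih_l=0$ on $\mathcal N$ for disjoint
bonds $i,l\in[0,n]$. Extending $H_n$ by zero to $\mathcal N$, we obtain
\begin{equation}\label{three}
Z_{ABC}=Z_A(I-\epsilon H_n)Z_C-\epsilon Z_{A\setminus\{0\}}h_0Z_C
-\epsilon Z_Ah_nZ_{C\setminus\{n+1\}}
\end{equation}
on $\cH_A\otimes\mathcal N\otimes\cH_C$. Let $\mathcal Q$ be the sum of the subspace of Lemma
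\ref{L7} and the subspace with flags $\sR^n$. Let $\mathcal Q'$ be its orthogonal complement in
$\mathcal N$. Both are $H_n$-invariant, $h_0$ is supported on $\mathcal Q$, and $h_n$ is supported
on $\mathcal Q'$. So \eqref{three} is block diagonal. On $\mathcal Q$ it has the tensor factor
$Z_C$, and on $\mathcal Q'$ it has the tensor factor $Z_A$. These blocks have the required form
with $\mathcal B''=\mathbb C$ and $\mathcal B'=\mathbb C$, respectively.

\medskip\noindent${\bf(3)}\Rightarrow{\bf(1)}$:\quad
Suppose that $\omega_z$ is a Gibbs state of range $k$, and put $J=k+1$ and $n=J+3$. Let $H$ be the
sum of the terms $\Phi_i$ that meet $[0,n+1]$, and let $\Lambda$ be an interval containing their
supports. Let $\Pi$ be the projection onto $\cK_n$ on the sites $[1,n]$. Let $F$ be the projection
onto the vectors in which site $0$ does not have flag $\sL$ and site $n+1$ does not have flag
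$\sR$. On the range of $F\otimes\Pi$, the bonds $0$ and $n$ are cuts. By {\bf C1}, {\bf C2} and
\eqref{lin},
\[
\rho_\Lambda(F\otimes\Pi)=(F\otimes\Pi)\rho_\Lambda=\tau\otimes\sigma,\qquad
\sigma:=\frac{I-\epsilon H_n}{\Tr(I-\epsilon H_n)}\ \text{ on }\cK_n,
\]
where $\tau=F\tau F$ is a nonzero positive semidefinite operator on $\Lambda\setminus[1,n]$.
Define the Hermitian operator
\[
H':=\frac{1}{\Tr\tau}\,\Pi\,\Tr_{\Lambda\setminus[1,n]}\big((\tau\otimes I)H\big)\,\Pi .
\]
For an operator $b=\Pi b\Pi$ and $a:=F\otimes b$, we have
\[
\frac{\omega_z(a^\dagger[H,a])}{\Tr\tau}=\Tr\big(\sigma b^\dagger[H',b]\big),\quad
\frac{\omega_z(a^\dagger a)}{\Tr\tau}=\Tr(\sigma b^\dagger b),\quad
\frac{\omega_z(aa^\dagger)}{\Tr\tau}=\Tr(\sigma bb^\dagger).
\]
So $\sigma$ satisfies the inequality in \eqref{eeb} with $H'$. By Proposition \ref{P2},
$-\log(I-\epsilon H_n)$ equals $H'$ up to a multiple of the identity. Each term of $H'$ is the
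compression of an operator on at most $k+1$ consecutive sites. Hence $H'$ has no entry between
product basis vectors that differ at two sites at distance $J>k$. Lemma \ref{L8} now shows that
$z\Theta(\vec j)=-1$ for some $\vec j$ with $|\vec j|\le k$.
\end{proof}

\subsection{Application to the halting problem}
\begin{proof}[Proof of Theorem \ref{T1}]
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Ma}, there is an integer polynomial $f$
such that $m\in\mathbb H$ if and only if $f(m,\cdot)$ has a zero in nonnegative integers. We
introduce unknowns for $m$ and for the monomials. This replaces $f=0$ by affine equations and
equations $j_aj_b=j_c$. With one more unknown $j_e=j_a+j_b$, such a product equation becomes
\[
j_e(j_e-1)-j_a(j_a-1)-j_b(j_b-1)=2j_c .
\]
Hence there are fixed integers $r\ge2$ and $p$ and fixed vectors $a_c,b_c,v,v'\in\mathbb Z^p$ such
that $m\in\mathbb H$ if and only if some $\vec j\in\mathbb N^r$ satisfies
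\begin{equation}\label{dio}
\sum_{c=1}^r\big(j_ca_c+j_c(j_c-1)b_c\big)=v+mv' .
\end{equation}

Choose Gaussian primes $\pi_1,\ldots,\pi_p$ above distinct rational primes congruent to $1$ modulo
$4$. By unique factorization, $\chi(u):=\prod_l(\pi_l/\bar\pi_l)^{u_l}$ is an injective homomorphism
from $\mathbb Z^p$ to the elements of modulus one in $\mathbb Q(\sqrt{-1})$. Put
\[
\alpha_c:=\chi(a_c),\qquad\beta_c:=\chi(b_c),\qquad z_m:=-\chi(v+mv')^{-2}.
\]
By \eqref{theta}, the equation $z_m\Theta(\vec j)=-1$ is equivalent to \eqref{dio}. Let $V_m$ be
given by \eqref{V} with $z=z_m$. Its entries lie in $\mathbb Q(\sqrt{-1})$ and are computable from
$m$, while $W$, $d$ and $\delta$ do not depend on $m$. Theorem \ref{T3} completes the proof.
\end{proof}

\section{Conclusion}\label{s7}
We have shown that neither finite Markov order nor the existence of an exact finite-range parent
Hamiltonian is decidable for finitely correlated states. Table \ref{tab} compares this with the
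classical case. The hidden chain in our model is classical and the states are separable, so the
difference comes entirely from the noncommutativity of the outputs. Since $\delta$ can be taken
arbitrarily small, it persists for outputs arbitrarily close to the maximally mixed state.

\begin{table}[h]
\caption{Markov order of a model with $n$ hidden states}\label{tab}
\centering\medskip
\begin{tabular}{|l|c|c|c|}\hline
Outputs & Bound on a finite order & Order at most $k$ & Finite order\\\hline
Commuting \cite{BP,BJ} & $\binom n2$ & decidable & decidable\\\hline
General & none, even for fixed $d$ & decidable & undecidable\\\hline
\end{tabular}
\end{table}

Our theorems concern exact properties, and they do not restrict the approximate parent
Hamiltonians of \cite{CKB}. Also, our dimensions depend on a Diophantine representation of the
halting set, and we have not tried to reduce them. The smallest dimensions in which finite Markov
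orders are unbounded remain to be determined.

\appendix
\section{Proof of Lemma \ref{L6}}\label{sA}
Put $J:=|\vec j|+2r$ and $L:=J+2r+1$. We consider a run that contains no complete call with profile
$\vec j$, and we bound its length in terms of $\vec j$.

\medskip\noindent{\it Step 1 (Complete calls):}\quad
By Lemma \ref{L5}, every complete call of type $\sP_1$ has size less than $J$. A complete call of
positive size contains one of the successor type whose size is smaller by one, and at most $2r+1$
such descents lead to $\sP_1$. Hence every complete call has size less than $L$.

If a head crosses $b$ blanks in a row by complete calls, one of these calls has size at least
$b-1$. Therefore
\begin{equation}\label{row}
b\le L .
\end{equation}
So a complete call has at most $2rL$ direct subcalls. Within $2r+1$ levels they lead to calls of
type $\sP_1$ and size less than $J$, whose lengths depend only on their sizes by Lemma \ref{L5}.
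Thus the lengths of all complete calls are bounded.

\medskip\noindent{\it Step 2 (Reduction):}\quad
Split the run just before its first unmatched call, if there is one. The first part has no
unmatched call, and the second part has no unmatched return. The reversal in Lemma \ref{L3}
exchanges calls with returns, and it preserves profiles by Lemma \ref{L4}. So we may assume that
there is no unmatched call.

We regard each outermost complete call as one crossing of a blank. A part of the run without
unmatched returns then consists of at most $2r-1$ passes and turns and at most $2r$ rows of
crossings. Its length is bounded by Step 1. It remains to bound the number of unmatched returns.

\medskip\noindent{\it Step 3 (Unmatched returns):}\quad
The heads making these returns have the types
\[
\ldots,\ \sP_1,\ \sS_c,\ \sT_1,\ \sP_{2r},\ \ldots,\ \sP_2,\ \sP_1,\ \ldots
\]
in this cyclic order, where $c$ may change from one cycle to the next. A right type erases the
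nearest marker on its left when it returns, and a left type erases the nearest marker on its right.

At a return of $\sP_1$, let $D$ be the maximal block of blanks immediately to the right of the head.
The next head $\sS_c$ must cross all of $D$ in a row before it returns. So \eqref{row} gives
$|D|\le L$, unless this return of $\sP_1$ is the last unmatched return.

After $\sS_c$ returns, no marker separates the head $\sT_c$ from $D$. When this head returns as
$\sT_1$, at most $c-1\le r-1$ markers separate it from $D$, and they are on its right. The
following heads $\sP_{2r},\ldots,\sP_1$ pass no marker, and the $r$ left types among them each
erase the nearest marker on the right. Hence, at the next return of $\sP_1$, the new block contains
$D$ and also the two erased markers that bounded $D$. Thus $|D|$ strictly increases from one cycle
to the next, and there are at most $L+2$ unmatched returns of $\sP_1$. This bounds the number of
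all unmatched returns. \hfill$\Box$

\end{document}
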